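# A Short Proof for Learning in Multi-Player Stochastic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the problem of reaching a correlated equilibrium in a finite-horizon stochastic game whose players see only the states and their own rewards. Brown (2021) showed that a decentralized algorithm, Parallel Local Learning (PLL), generates an extensive-form correlated equilibrium in time exponential in the horizon and polynomial in the other parameters. We give a short proof of this theorem, for the same algorithm and the same parameters. After one concentration bound, the proof is a backward induction and a telescoping sum over the trajectories of the last epoch. It never estimates the probability of reaching a state. The same argument covers a variant of PLL whose expected running time is polynomial in every parameter, and which learns without shared randomness.

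## 1 Introduction

In a stochastic game, the players' joint action determines both what they earn and where the game goes next. If any state could be sampled on demand, a correlated equilibrium could be found by backward induction, running a no-swap-regret algorithm for each player at each state. Players who must play whole trajectories face a circular problem. Their value estimates determine which states they visit, and the states they visit determine which values they can estimate.

Brown (2021) resolves this with PLL. The players start from optimistic estimates and learn at all states at once. They lock an estimate when it has enough samples, and then discard everything learned at earlier steps. The main theorem of that paper (Theorem 5) says that this process stops, and that the recorded play then forms an approximate *extensive-form correlated equilibrium* (EFCE).

### 1.1 Results and Techniques

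Our main result is a new proof of this theorem. It keeps the algorithm, the feedback model, the output distribution and the failure probability, and it allows shorter epochs.

Most of the original proof is spent showing that the output rarely reaches an unlocked state. It introduces the visitation distribution of an idealized process and compares it, step by step in total variation, with the observed visits and with the visitation distribution of the output. It then solves recursions for the estimation error and the regret, and corrects for the unlocked states.

We bypass these steps. Optimism shows that no deviation earns much more than the estimate $\hat V$. So it suffices to bound the gap $g=\hat V-V^D$ between the estimate and the true value of the output $D$. We telescope $g$ along the trajectories *actually played in the last epoch*. At a frequently visited state, the increments of $g$ are small on average. The remaining states account for few terms of the sum, simply because they were visited few times.

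The complete proof is in Section 3. Its only outside tools are Hoeffding's lemma and Ville's inequality. Section 4, which the main theorem does not need, reuses the proof for a polynomial-time variant.

### 1.2 Comparison with Related Work

The algorithm, the theorem and the division of play into independent runs of the bandit algorithm are due to Brown (2021). We use none of that paper's lemmas, and we know of no other analysis of PLL.

The closest later results concern different algorithms. Daskalakis et al. (2023) learn Markov coarse correlated equilibria in polynomial time using shared randomness. Cui et al. (2023) and Wang et al. (2023) improve the rates, and Cui et al. also obtain Markov correlated equilibria, which are the EFCEs considered here. These algorithms replay stored correlated policies. Their analyses control the visitation probabilities of those policies, through a policy cover or a sum of exploration bonuses. Our proof needs neither device, though their sample bounds are better than ours. V-learning (Jin et al., 2021; Song et al., 2022) is also polynomial, but its output is not a product distribution across states.

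The individual techniques we use are standard. Giving the maximal value to poorly explored states goes back to R-max (Brafman and Tennenholtz, 2002). Telescoping along observed trajectories is common in single-agent regret analysis (Jaksch et al., 2010; Azar et al., 2017). Our contribution is the observation that one such sum, over PLL's last epoch, replaces the whole visitation analysis. Section 4 combines the replay idea above with a running-time argument familiar from rewinding in zero-knowledge proofs (see Goldreich and Kahan, 1996).

## 2 Correlated Equilibria in Stochastic Games

### 2.1 Preliminaries

Throughout, $\epsilon,\delta\in(0,1]$, the horizon is $H$, and $\rho=\epsilon/(16H)$.

**Adversarial Bandits.** PLL takes as a subroutine a bandit algorithm $\mathcal B$ with $N$ actions, run for $B$ rounds at a time. In round $t$, an adaptive adversary chooses $b^t\in[0,1]^N$ without seeing the learner's action $c^t$, and the learner observes $b^t_{c^t}$. As in Brown (2021), $B$ is large enough that

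$$
\mathbb E\Big[\max_{f:[N]\to[N]}\sum_{t=1}^B\big(b^t_{f(c^t)}-b^t_{c^t}\big)\Big]\le\rho B
\qquad\text{and}\qquad B\ge\frac{N\ln N}{\rho^2}. \tag{1}
$$

Such algorithms exist with $B$ polynomial in $N$ and $1/\rho$. See Blum and Mansour (2007), and Huang and Pan (2023) for bounds with the maximum inside the expectation.

**Concentration.** *Hoeffding's lemma* says that a mean-zero variable $\xi$ with values in an interval of length 1 has $\mathbb E e^{\theta\xi}\le e^{\theta^2/8}$ for all real $\theta$. *Ville's inequality* says that a nonnegative supermartingale starting at 1 ever reaches $e^\ell$ with probability at most $e^{-\ell}$.

### 2.2 Finite-Horizon Stochastic Games

There are $M$ players with $N$ actions each, and a set $\mathcal X$ of $S$ states. A trajectory lasts $H$ steps and starts at a state drawn from $p_0$. A *pair* is a state together with a step, $s=(x,h)$.

At each visit to $s$, nature independently draws an outcome table from a law depending only on $s$. The table assigns to each action profile $a$ a reward vector $r\in[0,1]^M$ and a next state $y\in\mathcal X$. The players act simultaneously, and player $i$ observes only $r_i$ and $y$. All value functions are zero at step $H+1$.

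For $u:\mathcal X\to\mathbb R$ and a map $f$ on player $i$'s actions, write

$$
Q_i^u(s,a)=\mathbb E[\,r_i+u(y)\mid s,a\,],\qquad a^f=(f(a_i),a_{-i}).
$$

Let $D$ recommend a profile drawn from $D(s)$, independently at each pair $s$. A *swap function* $F=(f_s)_s$ for player $i$ specifies one map at each pair. By independence, its value satisfies

$$
V_i^{D,F}(s)=\mathbb E_{a\sim D(s)}\,Q_i^{u}(s,a^{f_s}),\qquad\text{where } s=(x,h)\text{ and } u=V_i^{D,F}(\cdot,h+1). \tag{2}
$$

We write $V_i^D$ when every $f_s$ is the identity.

**Definition 1 (Extensive-Form Correlated Equilibrium).** $D$ is an *$\epsilon$-EFCE* if, for every player $i$ and swap function $F$,

$$
\mathbb E_{x\sim p_0}\big[V_i^{D,F}(x,1)-V_i^D(x,1)\big]\le\epsilon H .
$$

## 3 Learning via Repeated Trajectories

### 3.1 Learning at a Single Pair

Fix a pair $s=(x,h)$ and a *continuation* $v_i:\mathcal X\to[0,H-h]$ for each player. Call $r_i+v_i(y)$ the *augmented reward*. A *block* consists of $B$ visits to $s$ during which each player runs a fresh private copy of $\mathcal B$ on its augmented reward divided by $H-h+1$.

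The law of a block depends only on $s$ and the continuations. For a block $(a^t,r^t,y^t)_{t\le B}$ and any $u:\mathcal X\to[0,H-h]$, define

$$
\lambda_i(u)=\mathbb E\Big[\frac1B\sum_{t=1}^B\big(r_i^t+u(y^t)\big)\Big],
\qquad
U_i=\max_f\frac1B\sum_{t=1}^B Q_i^{v_i}\big(s,(a^t)^f\big).
$$

**Lemma 1.** $\mathbb E\,U_i\le\lambda_i(v_i)+2\rho H$.

*Proof.* Let $w=H-h+1$. Let $b^t_c$ be the augmented reward, divided by $w$, that action $c$ would earn against $a^t_{-i}$ in the $t$th outcome table. Given the past, $b^t$ is independent of $a_i^t$, so (1) applies.

For a fixed $f$, put $\xi_t(f)=Q_i^{v_i}(s,(a^t)^f)/w-b^t_{f(a_i^t)}$. Given the past and $a^t$, this has mean zero and lies in an interval of length 1. Jensen's inequality and Hoeffding's lemma give

$$
\mathbb E\max_f\sum_t\xi_t(f)
\le\frac1{2\rho}\ln\sum_f\mathbb E\,e^{2\rho\sum_t\xi_t(f)}
\le\frac{N\ln N}{2\rho}+\frac{\rho B}{4}\le\rho B .
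$$

Adding the regret bound in (1) gives $B\,\mathbb E U_i/w\le B\lambda_i(v_i)/w+2\rho B$. ∎

### 3.2 Parallel Local Learning

**Algorithm 1: Parallel Local Learning (Brown, 2021).** The parameters are a threshold $K$ and an epoch length $L$. Each pair keeps a *record* of its visits. To *reset* $(x,h)$, unlock it, empty its record, restart its learners, and set $\hat V_i(x,h)=H-h+1$ for all $i$. Reset every pair, and then repeat the following epoch.

- Play $L$ trajectories. At every pair $(x,h)$, locked or not, play successive blocks with continuations $v_i=\hat V_i(\cdot,h+1)$. A block may span several epochs.
- Call an unlocked pair *full* if its record has at least $K$ visits. If no pair is full, terminate.
- Otherwise let $h$ be the last step with a full pair. Lock each full pair $s$ at step $h$, and set $\hat V_i(s)$ to the average augmented reward over the first $K$ visits in its record. Reset all pairs at earlier steps.

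The output $D(s)$ is uniform over the profiles in the record of $s$, and is arbitrary if that record is empty. Locks and resets depend only on the states visited, so the players agree on them without communicating.

**Theorem 1.** *Let $J=(S+1)^H$ and $\ell=\ln(6MSH2^SJ/\delta)$. Suppose that (1) holds and that*

$$
K\ge B\ell/\rho^2,\qquad L\ge SK/\rho. \tag{3}
$$

*Then PLL terminates within $J$ epochs, and with probability at least $1-\delta$ its output is an $\epsilon$-EFCE.*

Brown's parameters satisfy (3), as we check in Appendix A.1, so Theorem 1 contains his Theorem 5. Condition (3) allows $L=O(SH^3B\ell/\epsilon^3)$, whereas the original choice has $L=\Omega(S^5H^{10}B/\epsilon^4)$.

**Lemma 2.** *PLL runs for at most $(S+1)^H$ epochs.*

*Proof.* Let $k_h\le S$ be the number of locked pairs at step $h$, and read $k_H\cdots k_1$ as an integer in base $S+1$. Each epoch but the last raises one digit and leaves the more significant digits unchanged. So the integer strictly increases, and it has only $(S+1)^H$ possible values. ∎

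### 3.3 Analysis for PLL

A *window* at $s=(x,h)$ is a sequence of at least $K$ consecutive visits to $s$ that begins with the first visit to $s$ in some epoch and is not interrupted by a reset of $s$. The estimates at step $h+1$ change only when step $h$ is reset. Each window therefore has fixed continuations $v_i$, and hence fixed functions $\lambda_i$.

Call an epoch *good* if the following hold for every player $i$ and every window beginning in that epoch.

- **(a)** For every $u:\mathcal X\to[0,H-h]$, the window averages of $r_i+u(y)$ and of $Q_i^u(s,a)$ are both within $\rho H$ of $\lambda_i(u)$.
- **(b)** For every $f$, the window average of $Q_i^{v_i}(s,a^f)$ is at most $\lambda_i(v_i)+3\rho H$.

We also require one condition on the epoch's $L$ initial states.

- **(c)** For every $g:\mathcal X\to[-H,H]$, the mean $\mathbb E_{p_0}g$ exceeds the average of $g$ over these states by at most $2\rho H$.

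**Lemma 3.** *Given the history before it, each epoch is good with probability at least $1-\delta/J$.*

*Proof.* Fix $s$. Generate in advance the infinite sequence of visits that $s$ would see from now on if its continuations never changed and it were never reset. After fewer than $B$ visits, which finish the current block, this sequence consists of i.i.d. blocks. Every window at $s$ beginning in this epoch is a prefix of it, so it suffices to control all prefixes of length $n\ge K$.

Let $Z_j\in[0,1]$ be a fixed statistic of the $j$th complete block, with mean $z$. By Hoeffding's lemma, $\exp\big(4\rho\sum_{j\le k}(Z_j-z)-2\rho^2k\big)$ is a supermartingale. By Ville's inequality, except with probability $e^{-\ell}$,

$$
\sum_{j\le k}(Z_j-z)\le\frac{\rho k}{2}+\frac{\ell}{4\rho}\qquad\text{for all }k. \tag{4}
$$

Now take any per-visit quantity in $[0,H]$ whose average over block $j$ is at most $HZ_j$. A prefix of length $n\ge K$ contains at most $n/B$ complete blocks and fewer than $2B$ other visits. By (4), the quantity's average over the prefix is at most

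$$
Hz+\frac Hn\Big(\frac{\rho n}{2}+\frac{B\ell}{4\rho}+2B\Big)\le Hz+\rho H. \tag{5}
$$

The last step uses $n\ge B\ell/\rho^2$, $\ell\ge1$ and $\rho\le1/16$.

For (a), the errors are affine in $u$, so only the $2^S$ functions $u\in\{0,H-h\}^{\mathcal X}$ need checking. Both quantities have expected block average $\lambda_i(u)$. Apply (5) to each of them and to $H$ minus each of them, with $HZ_j$ the block average.

For (b), apply (5) with $HZ_j$ equal to the value of $U_i$ on block $j$, and use Lemma 1. This handles all $f$ at once.

For (c), only $g\in\{-H,H\}^{\mathcal X}$ need checking. For each such $g$, apply (4) to $Z_j=(H-g(x_j))/(2H)$, where $x_1,\dots,x_L$ are the initial states. Since $L\ge\ell/\rho^2$, the right side at $k=L$ is at most $\rho L$.

We have used (4) at most $SH(4M2^S+M)+2^S\le6MSH2^S$ times. A union bound and the definition of $\ell$ finish the proof. ∎

**Proof of Theorem 1.** By Lemmas 2 and 3, with probability at least $1-\delta$ every epoch is good. Assume this, fix a player $i$, and let $\hat V_i$ denote the final estimates. When discussing a pair $s=(x,h)$, write

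$$
v=\hat V_i(\cdot,h+1),\qquad u=V_i^D(\cdot,h+1).
$$

Both take values in $[0,H-h]$. Since (a) holds for all such functions simultaneously, it does not matter that they depend on the data.

If $s$ is locked, then its whole record is a window, and so are the first $K$ visits in that record. Both use the final continuations, so they have the same $\lambda_i$. By (a) and (2),

$$
|\hat V_i(s)-\lambda_i(v)|\le\rho H,\qquad |V_i^D(s)-\lambda_i(u)|\le\rho H. \tag{6}
$$

*Deviations earn little more than the estimate.* For every pair $s$ and every map $f$,

$$
\mathbb E_{a\sim D(s)}Q_i^v(s,a^f)\le\hat V_i(s)+4\rho H .
$$

At a locked pair this follows from (b) and (6). At an unlocked pair it holds because $\hat V_i(s)=H-h+1$. Backward induction in (2) now gives, for every swap function $F$,

$$
V_i^{D,F}(x,h)\le\hat V_i(x,h)+4\rho H(H-h+1). \tag{7}
$$

*The estimate is little more than the true value.* Let $g=\hat V_i-V_i^D$, so that $|g|\le H$ and $g(\cdot,H+1)=0$. Call a pair *busy* if the last epoch visits it at least $K$ times.

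A busy pair $s$ is locked, since otherwise it would be full and PLL would not have terminated. Its visits in the last epoch form a third window with the same $\lambda_i$. Write $\operatorname{avg}$ for the average over this window. Use (6), and then apply (a) to both $v$ and $u$. The rewards cancel, leaving

$$
g(s)\le\lambda_i(v)-\lambda_i(u)+2\rho H\le\operatorname{avg}\,g(y,h+1)+4\rho H. \tag{8}
$$

Let $x_1^t,\dots,x_{H+1}^t$ be the states of the $t$th trajectory in the last epoch. Telescoping gives

$$
\sum_{t=1}^L g(x_1^t,1)=\sum_{t=1}^L\sum_{h=1}^H\big[g(x_h^t,h)-g(x_{h+1}^t,h+1)\big].
$$

Group the $LH$ terms on the right by the pair $(x_h^t,h)$. By (8), the terms belonging to each busy pair average at most $4\rho H$. The other pairs contribute at most $SHK$ terms in total, each at most $2H$. Dividing by $L$ and using (c) and (3),

$$
\mathbb E_{x\sim p_0}\,g(x,1)\le4\rho H^2+\frac{2SH^2K}{L}+2\rho H\le8\rho H^2. \tag{9}
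$$

Combining (7) and (9),

$$
\mathbb E_{x\sim p_0}\big[V_i^{D,F}(x,1)-V_i^D(x,1)\big]\le12\rho H^2<\epsilon H .\qquad∎
$$

## 4 Can We Avoid Exponential Dependence on the Horizon?

PLL may need many epochs because a reset forgets how a pair was reached. The players can avoid this by saving the estimates under which each pair was first visited often.

A *table* $T$ assigns a value in $[0,H-h+1]$ to each player at each pair $(x,h)$. To *run* $T$, restart all learners and play one epoch with continuations taken from $T$.

**Algorithm 2: PLL with Rewinding.** Initially no pair is *known*. Repeat the following phase.

- *Rebuild.* Set $\hat V_i(x,h)=H-h+1$ everywhere. Process the known pairs $s=(x,h)$ in decreasing order of $h$. For each one, repeatedly run the table that agrees with the saved table $T^s$ at steps up to $h$ and with $\hat V$ at later steps. Stop when one run visits $s$ at least $K$ times. Take the first $K$ of those visits as the record of $s$, and compute $\hat V_i(s)$ and $D(s)$ from it as in PLL.
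- *Test.* Run $\hat V$. If no unknown pair receives $K$ visits, terminate, with $D$ arbitrary at unknown pairs. Otherwise each such pair $s$ becomes known and saves $T^s=\hat V$.

**Theorem 2.** *Take the parameters of Theorem 1 with $J=(SH+1)^3$. Algorithm 2 plays at most $J$ epochs in expectation, and with probability at least $1-\delta$ its output is an $\epsilon$-EFCE.*

The proof is in Appendix A.2. Like PLL, Algorithm 2 uses only private randomness while learning. For either algorithm, playing the output $D$ afterwards requires a correlating device to choose a position in each record.

## A Omitted Proofs

### A.1 The Original Parameters

Brown (2021) uses the block length $B(\rho,N)$. It is defined to give expected average swap regret at most $\rho$, and is padded in his Appendix A.2 to at least $2\rho^{-2}N\ln N$. This is (1).

His Appendix A.4 takes $K=16H^2WB/\epsilon$ and $L\ge256SH^4WB/\epsilon^2$, where

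$$
W=\max\Big\{\frac{128S^4H^6\ln(2S/\delta')}{\epsilon^2},\ \frac{512H^4\ln(5M/\delta')}{\epsilon^2}\Big\}
$$

and $\delta'\le\delta/\big(192SH(S+1)^H\big)$. It follows that $\ell\le S+\ln(5M/\delta')$, and so

$$
\epsilon W\ge\max\{128S,\ 512\ln(5M/\delta')\}\ge64\ell .
$$

Hence $K=\epsilon WB/(16\rho^2)\ge B\ell/\rho^2$ and $L\ge SHK/\rho$, which gives (3). If $K$ is not an integer, read "the first $K$ visits" as the first $\lceil K\rceil$. Nothing else changes.

Some bandit guarantees put the maximum in (1) outside the expectation. Theorem 1 also holds for these if $N\ln N$ is added to $\ell$. For each fixed $f$, the block average of $Q_i^{v_i}(s,a^f)$ then has mean at most $\lambda_i(v_i)+\rho H$. So (b) follows by applying (5) to each of the $N^N$ maps separately.

### A.2 Analysis for PLL with Rewinding

**Proof of Theorem 2.** Let $m=SH$. Every phase but the last adds a known pair, so there are at most $m+1$ phases.

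Fix a phase and a pair $s=(x,h)$ that is unknown at its start. Let $p$ be the probability, given the history before the test, that the test visits $s$ at least $K$ times. In any run, the law of the number of visits to $s$ depends only on the table's entries at steps up to $h$. So if $s$ becomes known in this test, every later run made for $s$ succeeds with the same conditional probability $p$. Each of the at most $m$ later phases then spends $1/p$ runs on $s$ in expectation.

Since $s$ becomes known here with probability $p$, this phase and pair contribute at most $p\cdot m/p=m$ expected runs, or none if $p=0$. Summing over phases and pairs, and adding the tests, the expected number of epochs is at most $(m+1)(m^2+1)\le J$.

Lemma 3 applies to every run, with the restart of the learners counted as a reset. Whether the $e$th epoch is played is determined by the history before it. The probability that some epoch is not good is therefore at most

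$$
\sum_e\Pr[\text{epoch $e$ is played}]\cdot\frac{\delta}{J}\le\delta .
$$

At termination, the record of each known pair is a window that uses the final continuations. Every unknown pair $(x,h)$ has estimate $H-h+1$, and every pair that is busy in the last test is known. These are the only properties of PLL used in deriving (6)–(9). That derivation therefore applies with "known" in place of "locked". ∎
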